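\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newenvironment{restate}[2]
  {\par\medskip\noindent\textbf{\ref{#2}. #1.}\itshape}{\par\medskip}

\newcommand{\sS}{\mathsf{sS}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
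\newcommand{\qC}{\mathsf C}
\newcommand{\qD}{\mathsf D}
\newcommand{\Sdot}{\mathrm S_\bullet}
\newcommand{\sm}{\smallsetminus}

\title{Exponentiation of higher Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Giraud and Conduch\'e, extended to $\infty$-categories by Lurie and by Ayala and Francis, identifies the functors along which pullback has a right adjoint. We solve the same problem for $2$-Segal spaces, also known as decomposition spaces. Call a map of simplicial spaces \emph{flat} if every problem of inserting a vertex into a simplex has a weakly contractible simplicial space of solutions. We prove that flat maps are exponentiable among $d$-Segal spaces for every $d$, which implies that the $d$-Segal spaces form a cartesian closed $\infty$-category, and that a map of $2$-Segal spaces is exponentiable only if it is flat. For maps of $d$-Segal spaces this converse fails for each $d\geq 3$, but it is restored by asking for exponentiability in all large degrees. As an application, an exact functor of stable $\infty$-categories induces an exponentiable map of Waldhausen constructions precisely when it is a Verdier projection.
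\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A morphism $p\colon Y\to X$ in an $\infty$-category $\mathcal E$ with pullbacks is \emph{exponentiable} if the pullback functor $p^*\colon\mathcal E_{/X}\to\mathcal E_{/Y}$ has a right adjoint $\Pi_p$. Every map of simplicial sets has this property. Once the Segal condition is imposed, so that simplicial sets become categories, what survives is the following:
\begin{enumerate}
\item\label{it:closed} Categories form an exponential ideal in simplicial sets. In particular, every functor to the terminal category is exponentiable.
\item\label{it:conduche} A functor is exponentiable if and only if, for every arrow in its domain and every factorization of the image of that arrow, the category of lifted factorizations is connected \cite{Giraud,Conduche}.
\end{enumerate}
Rezk proved \ref{it:closed} for Segal spaces \cite{Rezk}. The version of \ref{it:conduche} for $\infty$-categories, with ``weakly contractible'' in place of ``connected,'' is due to Lurie \cite[\S B.3]{HA} and to Ayala and Francis \cite{AF}.

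The Segal condition is the first in a sequence of progressively weaker conditions discovered by Dyckerhoff and Kapranov \cite{DK}. These cut out reflective subcategories
\[ \Seg_2\subset\Seg_3\subset\Seg_4\subset\cdots \]
of the $\infty$-category $\sS$ of simplicial spaces. The $2$-Segal spaces, found independently by G\'alvez-Carrillo, Kock, and Tonks \cite{GKT} under the name \emph{decomposition spaces}, include the Waldhausen construction and are the common source of Hall algebras and incidence coalgebras. The higher conditions appear in algebraic $K$-theory \cite{Poguntke} and in the theory of partial groups \cite{HL}.

This paper determines what becomes of \ref{it:closed} and \ref{it:conduche} for higher Segal spaces. To our knowledge, the first question has been open for $d\geq3$ and the second for all $d\geq 2$. The closest earlier work is that of Feller \cite[\S5]{Feller}, whose results on pushout-products of $2$-Segal horns are a counterpart of \ref{it:closed} for quasi-$2$-Segal sets. Kock and Spivak \cite{KS} show that slices of discrete decomposition spaces are toposes if one retains only the CULF maps; here all simplicial maps are allowed. The recent exponentiability theorems for algebraic patterns \cite{BLR} and for higher categories \cite{GH} concern other ambient categories.

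Our answer is phrased in terms of a single lifting condition. Given a map $p\colon Y\to X$ of simplicial spaces, a simplex $\sigma$ of $Y$, and a simplex $x$ of $X$ that extends $p\sigma$ by one vertex, there is a simplicial space $F(\sigma,x)$ of ways to insert a matching vertex into $\sigma$. We call $p$ \emph{flat} if each $F(\sigma,x)$ has contractible realization. The definition does not mention $d$.

\begin{restate}{Theorem}{thm:flat}
For every $d$, a flat map of $d$-Segal spaces is exponentiable in $\Seg_d$, and its pushforward is computed in simplicial spaces. The same holds for lower and for upper $d$-Segal spaces.
\end{restate}

The proof presents the pullback of a horn inclusion as a colimit of maps that are easy to analyze. Presenting a pullback as a colimit is also how Riehl and Verity treat cocartesian fibrations of quasi-categories \cite{RV}. They use an oplax colimit of the fibers, while we use a cofinal family of simplices. A special case answers the first question.

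\begin{restate}{Corollary}{cor:closed}
If $Z$ is a $d$-Segal space, then so is $Z^W$ for every simplicial space $W$. In particular, $\Seg_d$ is cartesian closed.
\end{restate}

Our main result is the Conduch\'e theorem for decomposition spaces.

\begin{restate}{Theorem}{thm:conduche}
Let $p\colon Y\to X$ be a map of $2$-Segal spaces and let $d\geq2$. The following are equivalent:
\begin{enumerate}
\item $p$ is exponentiable in $\Seg_d$.
\item $p$ is flat.
\item $F(y,x)$ is weakly contractible for every edge $y$ of $Y$ and every triangle $x$ of $X$ with one of its three faces identified with $py$.
\end{enumerate}
\end{restate}

The long face of the triangle gives the familiar condition on factorizations. The two short faces give conditions that play no part in \ref{it:conduche}, and they can fail even for a cocartesian fibration of categories.

For maps between general higher Segal spaces, flatness characterizes the maps that remain exponentiable as the degree grows.

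\begin{restate}{Theorem}{thm:stable}
A map of $e$-Segal spaces is flat if and only if it is exponentiable in $\Seg_d$ for all $d\geq e$, and this holds if and only if it is exponentiable in $\Seg_d$ for infinitely many even $d\geq e$.
\end{restate}

One degree is not enough, so the hypothesis of Theorem \ref{thm:conduche} cannot be weakened from $2$-Segal to $d$-Segal.

\begin{restate}{Theorem}{thm:counter}
For every $d\geq3$, there is a finite $d$-Segal simplicial set $Y$ and a map $Y\to\Delta^1$ that is exponentiable in $\Seg_d$ but is not flat.
\end{restate}

We do not give an explicit criterion for exponentiability of an arbitrary map in a single $\Seg_d$ with $d\geq3$. Theorem \ref{thm:counter} shows that such a criterion must allow some of the spaces $F(\sigma,x)$ to be empty.

Finally, for the decomposition spaces of algebraic $K$-theory, exponentiability turns out to be a well-known condition.

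\begin{restate}{Theorem}{thm:verdier}
An exact functor $f\colon\qC\to\qD$ of small stable $\infty$-categories is a Verdier projection if and only if $\Sdot f\colon\Sdot\qC\to\Sdot\qD$ is exponentiable in $\Seg_2$.
\end{restate}

The localization theorem in $K$-theory follows from this in a few lines.

In \S\ref{sec:background} we review the higher Segal conditions and reduce exponentiability to a statement about horns. Flat maps are introduced and shown to be exponentiable in \S\ref{sec:flat}. The converse is proven for decomposition spaces in \S\ref{sec:conduche} and examined in higher degrees in \S\ref{sec:high}. The applications occupy \S\ref{sec:applications}.

\section{Background}\label{sec:background}

We fix notation in \S\ref{ssec:spaces}, describe the higher Segal conditions by horns in \S\ref{ssec:segal}, and record two formal consequences of this description in \S\ref{ssec:exp}.

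\subsection{Simplicial spaces}\label{ssec:spaces}

We use the language of $\infty$-categories \cite{HTT}. Let $\Delta$ be the category of nonempty finite linear orders and $\sS$ the $\infty$-category of presheaves of spaces on $\Delta$. Simplicial sets, such as the representables $\Delta^M$, are regarded as discrete simplicial spaces. Colimits in $\sS$ are stable under pullback.

For $Y\in\sS$, write $\Delta/Y$ for its $\infty$-category of simplices. Then $Y$ is the colimit of its simplices, and $\sS_{/Y}$ is the $\infty$-category of presheaves on $\Delta/Y$. We write $|-|$ both for the realization of a simplicial space and for the classifying space of an $\infty$-category, so that $|Y|\simeq|\Delta/Y|$.

Joyal's form of Quillen's Theorem A \cite[4.1.3.1]{HTT} says that a functor $\cU\to\mathcal C$ is cofinal if and only if the comma $\infty$-category $c/\cU$ is weakly contractible for all $c\in\mathcal C$. Cofinal functors, and functors that have an adjoint, induce equivalences of classifying spaces.

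\begin{ntn}
If $Y$ lies over $\Delta^T$, each simplex $\tau\in Y(M)$ determines a monotone map $M\to T$. Its fiber over $t$ is called \emph{block $t$} of $\tau$. We say that $\tau$ \emph{meets} $t$ if this block is nonempty, and that $\tau$ \emph{covers} $K\subset T$ if it meets every element of $K$. We write $\cY=\Delta/Y$ and let $\cY_K$ be the full subcategory of simplices that cover $K$. If the source of a map in $\cY$ lies in $\cY_K$, then so does its target.
\end{ntn}

The \emph{cyclic order} on a finite linear order is obtained by declaring the first element to be the successor of the last.

\subsection{Higher Segal spaces}\label{ssec:segal}

For a nonempty proper subset $B\subset M$, let $\Lambda^M_B\subset\Delta^M$ consist of the simplices whose set of vertices does not contain $B$. It is the union of the faces $\Delta^{M\sm b}$ with $b\in B$, and it is the colimit in $\sS$ of the punctured cube of faces $\Delta^{M\sm A}$ with $\emptyset\neq A\subset B$. A subset $K\subset M$ is \emph{alternating for $B$} if its elements, listed in order, lie alternately inside and outside of $B$, starting with either.

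\begin{defn}\label{defn:segal}
Let $d\geq0$. The pair $(M,B)$, or the inclusion $\Lambda^M_B\subset\Delta^M$, is a \emph{$d$-horn} if $B$ is contained in an alternating subset $K$ with $d+2$ elements. It is \emph{lower} if $K$ can be chosen with its last element in $B$, and \emph{upper} if $K$ can be chosen with its last element outside of $B$. A simplicial space is \emph{$d$-Segal} if it is local with respect to all $d$-horns. \emph{Lower} and \emph{upper} $d$-Segal spaces are defined likewise.
\end{defn}

The original definition uses triangulations of cyclic polytopes. Its equivalence with this one rests on a theorem of Walde \cite{Walde}; see \cite[\S3]{HL}, where the sets $B$ are called gapped. The lower $1$-Segal spaces are the Segal spaces.

\begin{obs}\label{obs:horns}
Put $k=\lfloor d/2\rfloor+1$. In a $d$-horn $(M,B)$, no two elements of $B$ are consecutive. Moreover:
\begin{enumerate}
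\item If $d$ is even, then $|B|=k$ and $B$ omits at least one endpoint of $M$. Thus the $d$-horns are the $k$-element subsets with no two elements adjacent in the cyclic order.
\item If $d$ is odd, then either $|B|=k+1$, or $|B|=k$ and $B$ omits both endpoints.
\end{enumerate}
\end{obs}

The full subcategory $\Seg_d\subset\sS$ of $d$-Segal spaces is reflective, and a map inverted by the reflection is called a \emph{$d$-equivalence}. The $d$-equivalences satisfy 2-of-3 and are closed under pushouts and under colimits in the arrow category. They are left orthogonal to every map between $d$-Segal spaces \cite[\S5.5.4]{HTT}. The same applies to the lower and upper variants.

The first part of the next lemma extends a standard fact about generalized inner horns, and the second is a form of the excision property of \cite{Walde}.

\begin{lem}\label{lem:horns}\leavevmode
\begin{enumerate}
\item\label{it:general} If $M$ has a subset $K$ of size $d+2$ that is alternating for $B$, then $\Lambda^M_B\subset\Delta^M$ is a $d$-equivalence.
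\item\label{it:thick} Let $(T,I)$ be a $d$-horn, witnessed by the alternating subset $K\supset I$, and let $u\colon M\to T$ be a monotone map whose image contains $K$. Then $u^{-1}\Lambda^T_I\subset\Delta^M$ is a $d$-equivalence.
\end{enumerate}
In both parts the equivalence is lower or upper according to the last element of $K$.
\end{lem}
\begin{proof}
For \ref{it:general}, induct on $|B\sm K|$. If this is zero we have a $d$-horn. Otherwise choose $b\in B\sm K$. The inclusion $\Lambda^M_{B\sm b}\subset\Lambda^M_B$ is a pushout of $\Lambda^{M\sm b}_{B\sm b}\subset\Delta^{M\sm b}$. The inductive hypothesis applies to this last map and to $\Lambda^M_{B\sm b}\subset\Delta^M$, so we conclude by 2-of-3.

For \ref{it:thick}, choose $J\subset M$ mapping bijectively to $K\sm I$. The faces of $\Delta^M$ missing from $u^{-1}\Lambda^T_I$ are those that cover $I$. List the subsets $B\subset M\sm J$ that cover $I$ in order of increasing size, and adjoin the simplices $\Delta^{B\cup J}$ in that order. Each meets what has already been built in $\Lambda^{B\cup J}_B$. The set $J$, together with one element of $B$ over each element of $I$, is alternating for $B$. So each step is a $d$-equivalence by \ref{it:general}.
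\end{proof}

By \ref{it:general}, a lower or upper $d$-Segal space is $(d+1)$-Segal, as was first shown by Poguntke \cite{Poguntke}. In particular, nerves of posets are $d$-Segal for all $d\geq2$.

\subsection{Exponentiable maps}\label{ssec:exp}

\begin{defn}
A map $p\colon Y\to X$ of simplicial spaces \emph{respects $d$-horns} if, for every $d$-horn $(T,I)$ and every simplex $\Delta^T\to X$, the inclusion
\[ Y\times_X\Lambda^T_I\longrightarrow Y\times_X\Delta^T \]
is a $d$-equivalence.
\end{defn}

\begin{lem}\label{lem:exp}
Let $p\colon Y\to X$ be a map of $d$-Segal spaces. If $p$ respects $d$-horns, then the pushforward $\Pi_p\colon\sS_{/Y}\to\sS_{/X}$ preserves $d$-Segal spaces, so that $p$ is exponentiable in $\Seg_d$. Conversely, if $d\geq2$ and $p$ is exponentiable in $\Seg_d$, then $p$ respects $d$-horns.
\end{lem}
\begin{proof}
If $Z$ is $d$-Segal, any map $Z\to Y$ is right orthogonal to the $d$-equivalences. If $p$ respects $d$-horns, it follows by adjunction that $\Pi_pZ\to X$ is right orthogonal to the $d$-horns. Since $X$ is $d$-Segal, so is $\Pi_pZ$.

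For the converse, let $(T,I)$ be a $d$-horn. Simplices are $d$-Segal, so $\Delta^T$ is the colimit in $\Seg_d$ of the faces $\Delta^{T\sm A}$ with $\emptyset\neq A\subset I$. As $p^*$ is a left adjoint, $Y\times_X\Delta^T$ is the colimit in $\Seg_d$ of their pullbacks. The colimit of these pullbacks in $\sS$ is $Y\times_X\Lambda^T_I$, so the comparison map is a $d$-equivalence.
\end{proof}

\begin{lem}\label{lem:invert}
Let $X$ be $d$-Segal. A colimit-preserving functor from $\sS_{/X}$ to spaces that inverts the $d$-horns over $X$ inverts all $d$-equivalences over $X$.
\end{lem}
\begin{proof}
The objects of $\sS_{/X}$ that are local for the $d$-horns over $X$ are the $d$-Segal spaces over $X$. The reflection onto them is computed in $\sS$, so it inverts the $d$-equivalences over $X$. The given functor factors through this reflection by \cite[5.5.4.20]{HTT}.
\end{proof}

\section{Pullback along a flat map}\label{sec:flat}

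We define flat maps in \S\ref{ssec:insert} and interpret flatness as a cofinality condition. In \S\ref{ssec:colimit} this is used to write the pullback of a horn as a colimit of the inclusions of Lemma \ref{lem:horns}\ref{it:thick}.

\subsection{Spaces of insertions}\label{ssec:insert}

\begin{defn}\label{defn:flat}
An \emph{insertion problem} for $p\colon Y\to X$ consists of a finite linear order $E$ with at least two elements, an element $j\in E$, and a commutative square as on the left:
\[
\begin{tikzcd}
\Delta^{E\sm j}\arrow[r,"\sigma"]\arrow[d,hook] & Y\arrow[d,"p"]\\
\Delta^E\arrow[r,"x"'] & X
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\Delta^{E\sm j}\arrow[rr,"\sigma"]\arrow[d,hook] && Y\arrow[d,"p"]\\
\Delta^{E[n]}\arrow[r]\arrow[urr,dashed] & \Delta^E\arrow[r,"x"'] & X
\end{tikzcd}
\]
Let $E[n]$ be obtained from $E$ by replacing $j$ with a copy of $[n]$, and let $E[n]\to E$ collapse that copy. The \emph{simplicial space of insertions} $F(\sigma,x)$ has as its $n$-simplices the space of fillers in the diagram on the right. The map $p$ is \emph{flat} if $|F(\sigma,x)|$ is contractible for every insertion problem.
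\end{defn}

Flat maps are stable under base change. We stress that $j$ may be an endpoint of $E$, so for nerves of $\infty$-categories this notion is stronger than the one in \cite[\S B.3]{HA}; see Corollary \ref{cor:categories}.

Suppose that $\varphi\colon E'\to E$ is monotone, that $|E'|\geq2$, and that $\varphi^{-1}(j)$ is a single element. Restriction along $\varphi$ gives an insertion problem $(\sigma',x')$ and a map $\varphi^*\colon F(\sigma,x)\to F(\sigma',x')$.

\begin{lem}\label{lem:restrict}\leavevmode
\begin{enumerate}
\item\label{it:retract} If $\varphi$ is surjective, then $F(\sigma,x)$ is a retract of $F(\sigma',x')$.
\item\label{it:delete} Suppose $X$ and $Y$ are $2$-Segal and $\varphi$ is the inclusion of $E\sm r$, where $r\neq j$ is not adjacent to $j$ in the cyclic order. Then $\varphi^*$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For \ref{it:retract}, restrict along a section of $\varphi$. In \ref{it:delete}, the pair $(E,\{r,j\})$ is a $2$-horn. Lemma \ref{lem:horns}\ref{it:thick}, applied to $E[n]\to E$, shows that
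\[ W(E[n])\simeq W(E\sm j)\times_{W(E\sm\{r,j\})}W(E[n]\sm r) \]
for every $2$-Segal space $W$. So the fibers of $W(E[n])\to W(E\sm j)$ are unchanged by deleting $r$. The space $F(\sigma,x)_n$ is a fiber of the map from such a fiber for $Y$ to the corresponding one for $X$, so it is unchanged as well.
\end{proof}

Now let $Y$ lie over $\Delta^T$ and let $j\in T$. A simplex $\sigma$ of $Y$ that does not meet $j$ poses an insertion problem for $Y\to\Delta^T$, in which the new vertex is to lie over $j$. We write $F_j(\sigma)$ for its space of insertions.

\begin{lem}\label{lem:comma}
If $\sigma$ meets $j$, then $\sigma/\cY_j$ is weakly contractible. For simplices $\sigma$ that do not meet $j$, there is a natural equivalence $|\sigma/\cY_j|\simeq|F_j(\sigma)|$.
\end{lem}
\begin{proof}
In the first case the identity is an initial object. In the second, $\Delta/F_j(\sigma)$ is the full subcategory of $\sigma/\cY_j$ on those $\sigma\to\tau$ that identify the vertices of $\sigma$ with the complement of block $j$. Its inclusion has a right adjoint. Indeed, let $\sigma\to\tau$ lie over $\theta\colon M\to L$, and let $L'$ be obtained by inserting block $j$ of $L$ into $M$. Then $\theta$ extends to a monotone map $L'\to L$ that is the identity on this block, and the right adjoint restricts $\tau$ along that map. This right adjoint is natural in $\sigma$.
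\end{proof}

\subsection{The pullback of a horn as a colimit}\label{ssec:colimit}

No Segal condition on $X$ or $Y$ is needed in the following result.

\begin{prop}\label{prop:flat}
A flat map of simplicial spaces respects $d$-horns for every $d\geq0$. Moreover, it pulls lower and upper $d$-horns back to lower and upper $d$-equivalences respectively.
\end{prop}
\begin{proof}
Let $(T,I)$ be a $d$-horn, witnessed by $K\supset I$. After a base change we may assume that the flat map is $Y\to\Delta^T$. For $K'\subset T$, $j\in T$, and $\sigma\in\cY_{K'}$, we have $\sigma/\cY_{K'\cup j}=\sigma/\cY_j$, which is weakly contractible by Lemma \ref{lem:comma}. Thus $\cY_{K'\cup j}\subset\cY_{K'}$ is cofinal. Composing such inclusions, we find that $\cY_K\subset\cY_I$ is cofinal.

Let $\cU\subset\cY$ be the full subcategory of simplices that either cover $K$ or fail to cover $I$. This inclusion is cofinal too: if $\sigma$ fails to cover $I$ then $\sigma/\cU$ has an initial object, and otherwise $\sigma/\cU=\sigma/\cY_K$. Hence $Y$ is the colimit of the simplices in $\cU$.

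Pulling this colimit back to the horn, we see that $Y\times_{\Delta^T}\Lambda^T_I\to Y$ is a colimit, indexed by $\cU$, of inclusions $u^{-1}\Lambda^T_I\subset\Delta^M$. If $u$ fails to cover $I$, this inclusion is an identity. If $u$ covers $K$, it is a $d$-equivalence of the required kind by Lemma \ref{lem:horns}\ref{it:thick}.
\end{proof}

\begin{thm}\label{thm:flat}
For every $d$, a flat map of $d$-Segal spaces is exponentiable in $\Seg_d$, and its pushforward is computed in simplicial spaces. The same holds for lower and for upper $d$-Segal spaces.
\end{thm}
\begin{proof}
Combine Proposition \ref{prop:flat} with the first half of Lemma \ref{lem:exp}, whose proof applies equally to the lower and upper variants.
\end{proof}

\begin{cor}\label{cor:closed}
If $Z$ is a $d$-Segal space, then so is $Z^W$ for every simplicial space $W$. In particular, $\Seg_d$ is cartesian closed.
\end{cor}
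\begin{proof}
The map $\Delta^m\to\Delta^0$ is flat, since each of its spaces of insertions is the nerve of a nonempty interval in $[m]$. By Proposition \ref{prop:flat}, the product of a $d$-horn with $\Delta^m$ is a $d$-equivalence. So $Z^{\Delta^m}$ is $d$-Segal, and $Z^W$ is a limit of such objects.
\end{proof}

Equivalently, the product of a $d$-equivalence with any simplicial space is a $d$-equivalence. Again the proof works for the lower and upper variants.

\section{The Conduch\'e theorem for decomposition spaces}\label{sec:conduche}

To show that an exponentiable map is flat, we need $d$-Segal spaces that detect the spaces of insertions. In \S\ref{ssec:test} we prove that, over a $2$-Segal space, the realizations of the spaces of insertions themselves assemble into one. The theorem is deduced in \S\ref{ssec:criterion}.

\subsection{A test object}\label{ssec:test}

\begin{ntn}\label{ntn:test}
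Fix $d\geq2$ and put $k=\lfloor d/2\rfloor+1\geq2$. Let $(T,I)$ be a $d$-horn with $|T|=d+2$ and $|I|=k$, so that $T$ itself is alternating. If $d$ is even there are two such horns, and in each of them $I$ contains exactly one endpoint. If $d$ is odd there is one, and $I$ contains neither endpoint. Fix $j\in T\sm I$ and a $2$-Segal space $Y$ over $\Delta^T$.

Let $Y'$ be the restriction of $Y$ to the face $\Delta^{I\cup j}$. For $\tau\in\cY_I$, let $\rho\tau\in\cY'_I$ be the face spanned by the vertices over $I\cup j$. Define a presheaf $Z$ on $\cY$ by
\[
Z(\tau)=\begin{cases}|\rho\tau/\cY'_j| & \text{if $\tau$ covers $I$,}\\ * &\text{otherwise.}\end{cases}
\]
More precisely, the first line defines a presheaf on $\cY_I$, and $Z$ is its right Kan extension to $\cY$. Let $\widetilde Z\to Y$ be the corresponding simplicial space over $Y$.
\end{ntn}

By Lemma \ref{lem:comma}, $Z(\tau)$ is contractible unless $\tau$ covers $I$ and does not meet $j$, in which case it is $|F_j(\rho\tau)|$.

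\begin{prop}\label{prop:test}
The simplicial space $\widetilde Z$ is $d$-Segal.
\end{prop}
\begin{proof}
As $Y$ is $d$-Segal, we must show that for each $d$-horn $(M,B)$ and each $\tau\in Y(M)$, the cube
\[ A\longmapsto Z(\tau\sm A),\qquad A\subset B, \]
is cartesian, where $\tau\sm A$ denotes the face that omits $A$. All of its entries are contractible if $\tau$ fails to cover $I$, or if block $j$ of $\tau$ is not contained in $B$. So assume that $\tau$ covers $I$ and that block $j$ is contained in $B$. Since $B$ has no consecutive elements, this block has at most one vertex.

Let $i_-$ and $i_+$ be the predecessor and the successor of $j$ in the cyclic order on $I\cup j$; they are distinct because $k\geq2$. Call a vertex of a simplex \emph{essential} if it is
\begin{itemize}
\item the last vertex of block $i_-$, or
\item the first vertex of block $i_+$, or
\item the only vertex of block $t$, for some $t\in I\cup j$.
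\end{itemize}
Each block over $I\cup j$ has at most one essential vertex, and the other blocks have none.

Deleting an inessential vertex induces an equivalence on $Z$. To see this, note that the deletion does not change which elements of $I\cup j$ are met, so we need only consider a simplex $\tau'$ that covers $I$ and does not meet $j$. Then the deletion either leaves $\rho\tau'$ unchanged, or removes from it a vertex that is not cyclically adjacent to the point of insertion. In the latter case Lemma \ref{lem:restrict}\ref{it:delete} applies.

Whether a vertex is essential depends only on its own block and on the blocks of its immediate neighbors. Since $B$ has no consecutive elements, a vertex $b\in B$ that is inessential in $\tau$ stays inessential in $\tau\sm A$ for all $A\subset B\sm b$. All maps of the cube in the direction $b$ are then equivalences, and the cube is cartesian. It therefore remains to show that $B$ contains an inessential vertex. Recall from Observation \ref{obs:horns} that $|B|\geq k$.

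Suppose first that $j$ is not an endpoint of $T$, so that $i_-,j,i_+$ are consecutive in $T$. If block $j$ is empty, the essential vertices of blocks $i_-$ and $i_+$ are consecutive in $M$. If not, both are adjacent to the vertex of block $j$, which lies in $B$. In either case $B$ contains at most one essential vertex from these three blocks, and hence at most $1+(k-2)<|B|$ essential vertices in all.

Suppose next that $j$ is the last element of $T$. By the same reasoning, the only essential vertex of blocks $i_-$ and $j$ that can lie in $B$ is the last vertex of $\tau$. So $B$ contains at most $1+(k-1)=k$ essential vertices. If every element of $B$ were essential, then we would have $|B|=k$, and $B$ would contain both the last vertex of $\tau$ and the first vertex of block $i_+$. For odd $d$ this is impossible, as a $d$-horn with $|B|=k$ omits the last vertex. For even $d$, the element $i_+$ is the first element of $T$, so $B$ would contain both endpoints of $M$, which is again impossible.

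The case where $j$ is the first element of $T$ is dual.
\end{proof}

\begin{cor}\label{cor:test}
If $Y\times_{\Delta^T}\Lambda^T_I\to Y$ is a $d$-equivalence, then $F_j(\sigma)$ is weakly contractible for every simplex $\sigma$ of $Y$ whose image in $T$ is $I$.
\end{cor}
\begin{proof}
The map $\widetilde Z\to Y$ is an equivalence over $Y\times_{\Delta^T}\Lambda^T_I$. By Proposition \ref{prop:test} it is right orthogonal to the $d$-equivalences, so it has a section. In particular, the restriction $Z'$ of $Z$ to $\cY'_I$ receives a map from the terminal presheaf.

The formula $Z'(\tau)=|\tau/\cY'_j|$ exhibits $Z'$ as the left Kan extension of the terminal presheaf along $\cY'_{I\cup j}\subset\cY'_I$. The restriction of $Z'$ to $\cY'_{I\cup j}$ is terminal, so by adjunction $\Map(Z',Z')$ is contractible. The composite $Z'\to *\to Z'$ is therefore the identity, and $Z'$ is terminal. Finally, $Z'(\sigma)\simeq|F_j(\sigma)|$.
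\end{proof}

\subsection{The criterion}\label{ssec:criterion}

\begin{thm}\label{thm:conduche}
Let $p\colon Y\to X$ be a map of $2$-Segal spaces and let $d\geq2$. The following are equivalent:
\begin{enumerate}
\item\label{it:c1} $p$ is exponentiable in $\Seg_d$.
\item\label{it:c2} $p$ is flat.
\item\label{it:c3} $F(y,x)$ is weakly contractible for every edge $y$ of $Y$ and every triangle $x$ of $X$ with one of its three faces identified with $py$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition \ref{it:c3} concerns the insertion problems with $|E|=3$. Those with $|E|=2$ reduce to these by Lemma \ref{lem:restrict}\ref{it:retract}, and those with $|E|>3$ do so by Lemma \ref{lem:restrict}\ref{it:delete}. So \ref{it:c3} implies \ref{it:c2}, which implies \ref{it:c1} by Theorem \ref{thm:flat}.

Assume \ref{it:c1}, and let $(y,x)$ be an insertion problem with $|E|=3$ and new vertex $j_0\in E$. Choose $(T,I)$ and $j$ as in Notation \ref{ntn:test} so that $j$ is first, interior, or last in $T$ according as $j_0$ is in $E$. Since $k\geq2$ this can be done, and there is a monotone map $\pi\colon T\to E$ with $\pi^{-1}(j_0)=\{j\}$ and $\pi(I)=E\sm j_0$.

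The pullback of $Y$ along $x\pi\colon\Delta^T\to X$ is $2$-Segal, and by Lemma \ref{lem:exp} it satisfies the hypothesis of Corollary \ref{cor:test}. Restricting $y$ along $I\to E\sm j_0$ gives a simplex $\sigma$ of this pullback with image $I$, so $F_j(\sigma)$ is weakly contractible. By Lemma \ref{lem:restrict}\ref{it:retract}, $F(y,x)$ is a retract of it.
\end{proof}

\section{Exponentiability in higher degrees}\label{sec:high}

Lemma \ref{lem:restrict}\ref{it:delete} is special to $2$-Segal spaces, so the test object of \S\ref{ssec:test} is no longer available in higher degrees. In \S\ref{ssec:stable} we use a different invariant, which detects insertions into simplices that are small compared with $d$. In \S\ref{ssec:counter} we show that some restriction on their size is unavoidable.

\subsection{Maps that are exponentiable in all large degrees}\label{ssec:stable}

Let $d=2k-2$ with $k\geq3$, let $(T,I)$ be a $d$-horn with $|T|=2k$, and let $j\in T\sm I$. We use the cyclic order to identify $T$ with $\mathbb Z/2k$. The $k-2$ elements of $I\sm\{j-1,j+1\}$ will be called \emph{far}, as will the vertices that lie over them. A simplex of $\Delta^T$ is \emph{admissible} if
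\begin{itemize}
\item it has exactly one vertex over each far element,
\item all of its other vertices lie over $\{j-1,j,j+1\}$, and
\item it meets $j$, or else it meets both $j-1$ and $j+1$.
\end{itemize}
Let $\cD\subset\Delta/\Delta^T$ be the full subcategory of admissible simplices. Regarding $W\in\sS_{/\Delta^T}$ as a presheaf on $\Delta/\Delta^T$, set
\[ \Phi(W)=\colim_{\cD^{\mathrm{op}}}W. \]
This is the classifying space of the $\infty$-category of simplices of $W$ with admissible image. The functor $\Phi$ preserves colimits.

\begin{lem}\label{lem:phi}
The functor $\Phi$ inverts all $d$-equivalences over $\Delta^T$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:invert}, it suffices to consider a $d$-horn $(M,B)$ with a monotone map $M\to T$. For a simplicial subset $W\subset\Delta^M$, passing to images is left adjoint to the inclusion of the nondegenerate simplices, and it preserves admissibility. So $\Phi(W)$ is the classifying space of the poset of admissible subsets of $M$ that span a simplex of $W$. This poset is a disjoint union indexed by the possible sets $\theta$ of far vertices, and we fix one such $\theta$.

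Let $N\subset M$ be the union of blocks $j-1$, $j$, and $j+1$, ordered in that way. It is an interval in the cyclic order on $M$. Let $P$ be the poset of subsets of $N$ that meet $j$ or meet both $j-1$ and $j+1$. Put $B'=B\sm\theta$, and let $P'\subset P$ consist of the subsets that do not contain $B'$. We must show that $|P'|\to|P|$ is an equivalence. If $P$ is empty or $B'\not\subset N$, then $P'=P$. So assume that $N\in P$ and $B'\subset N$. Then $P$ has a largest element, and it remains to contract $P'$.

We have $|B'|\geq k-(k-2)=2$, and no two elements of $B'$ are consecutive in $N$ by Observation \ref{obs:horns}. So $C=N\sm B'$ is nonempty, and $G\mapsto G\cup C$ carries $P'$ to itself. If $C\in P$, then the inclusions $G\subset G\cup C\supset C$ contract $P'$.

If $C\notin P$, then $B'$ contains block $j$ and one of the other two blocks, say block $j-1$. These two blocks form an interval, so together they have at most one vertex. As $N\in P$ they have exactly one, say $v$, and $v$ belongs to every member of $P$. The set $C$ lies in block $j+1$, so $C\cup v\in P$, and in fact $C\cup v\in P'$ because $|B'|\geq2$. Now $G\subset G\cup C\supset C\cup v$ contracts $P'$.
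\end{proof}

\begin{prop}\label{prop:small}
Let $k\geq3$ and suppose that $p\colon Y\to X$ respects $(2k-2)$-horns. Then $F(\sigma,x)$ is weakly contractible whenever $\sigma$ has at most $k-2$ vertices.
\end{prop}
\begin{proof}
Let $j_0\in E$ be the new vertex. By Lemma \ref{lem:restrict}\ref{it:retract} we may assume that $|E\sm j_0|=k-2$. Choose $(T,I)$ and $j$ as follows. If $j_0$ is the first or last element of $E$, let $j$ be the corresponding endpoint of $T$. If $j_0$ is interior and is preceded by $a$ elements, let $j$ be preceded by $a+1$ elements of $I$. In each case $j-3$ and $j+3$ are far, and there is a monotone map $\pi\colon T\to E$ that sends the far elements bijectively to $E\sm j_0$ and satisfies
\[ \pi^{-1}(j_0)=\{j\},\qquad \pi(j-1)=\pi(j-3),\qquad \pi(j+1)=\pi(j+3). \]

Let $V$ be the pullback of $Y$ along $x\pi\colon\Delta^T\to X$. By Lemma \ref{lem:phi}, the map $\Phi(V\times_{\Delta^T}\Lambda^T_I)\to\Phi(V)$ is an equivalence. Restriction to the far vertices maps both sides compatibly to the space of simplices of $V$ over the far face of $\Delta^T$, and $\sigma$ is a point of that space. Passing to fibers over $\sigma$ gives an equivalence $|\cA'|\simeq|\cA|$. Here $\cA$ is the $\infty$-category of admissible simplices of $V$ whose far face is identified with $\sigma$, and $\cA'\subset\cA$ consists of those that do not meet both $j-1$ and $j+1$.

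Every object of $\cA'$ meets $j$. Deleting blocks $j-1$ and $j+1$ is right adjoint to the inclusion $\Delta/F(\sigma,x)\subset\cA'$, so $|\cA'|\simeq|F(\sigma,x)|$.

It remains to contract $\cA$. Given $\alpha\in\cA$, form $\alpha^+$ by applying degeneracies that duplicate the vertices over $j-3$ and $j+3$. Regard the first duplicate as a new first vertex of block $j-1$, and the second as a new last vertex of block $j+1$. This defines a simplex of $V$, because blocks $j-2$ and $j+2$ are empty and $\pi(j\pm1)=\pi(j\pm3)$. Both the duplication and the degeneracy operator are natural on $\cD$, so $\alpha\mapsto\alpha^+$ is an endofunctor of $\cA$. The face of $\alpha^+$ spanned by the far vertices and the two new ones is an admissible simplex $\sigma^+$ that depends only on $\sigma$. The natural face inclusions $\alpha\to\alpha^+\leftarrow\sigma^+$ contract $\cA$.
\end{proof}

\begin{thm}\label{thm:stable}
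A map of $e$-Segal spaces is flat if and only if it is exponentiable in $\Seg_d$ for all $d\geq e$, and this holds if and only if it is exponentiable in $\Seg_d$ for infinitely many even $d\geq e$.
\end{thm}
\begin{proof}
A flat map is exponentiable for all $d\geq e$ by Theorem \ref{thm:flat}. A map that is exponentiable for infinitely many even $d$ respects $(2k-2)$-horns for arbitrarily large $k$ by Lemma \ref{lem:exp}, so it is flat by Proposition \ref{prop:small}.
\end{proof}

\subsection{An exponentiable map that is not flat}\label{ssec:counter}

The example is obtained from a flat map by filling a $d$-horn in one of its fibers.

\begin{thm}\label{thm:counter}
For every $d\geq3$, there is a finite $d$-Segal simplicial set $Y$ and a map $Y\to\Delta^1$ that is exponentiable in $\Seg_d$ but is not flat.
\end{thm}
\begin{proof}
Choose a $d$-horn $(T,I)$, and let $Q$ be the poset of nonempty subsets of $I$ ordered by inclusion. Form the join $T\star Q$, in which every element of $T$ precedes every element of $Q$. Let $Y$ be the simplicial subset of its nerve consisting of the chains that contain no pair $t\in T$, $A\in Q$ with $t\in A$. Map $Y$ to $\Delta^1$ by sending $T$ to $0$ and $Q$ to $1$. This map is not flat, since no vertex over $1$ can be inserted into the simplex $\Delta^T\subset Y$.

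We check that $Y$ is $d$-Segal. The nerve of $T\star Q$ is $d$-Segal, so we need only show that if $(M,B)$ is a $d$-horn and a chain $\tau\colon M\to T\star Q$ is not in $Y$, then some face $\tau\sm b$ with $b\in B$ is not in $Y$. Let $\ell$ be the last element of $M$. As $\tau(\ell)$ is the largest subset in the chain, there is an $m\in M$ with $\tau(m)\in\tau(\ell)$. Since $d\geq3$, Observation \ref{obs:horns} shows that either $|B|\geq3$, or $|B|=2$ and $\ell\notin B$. So there is a $b\in B$ different from $m$ and $\ell$, and $\tau\sm b$ is not in $Y$.

Let $Y^-\subset Y$ consist of the chains that do not contain all of the vertices in $I\subset T$. A chain of $Y$ with a vertex in $Q$ lies in $Y^-$, so
\[ Y=Y^-\cup_{\Lambda^T_I}\Delta^T. \]
We claim that $Y^-\to\Delta^1$ is flat. Consider an insertion problem $(\sigma,x)$. If the new vertex is to lie in the same fiber as one of its neighbors in $\sigma$, then $F(\sigma,x)$ is a cone with that neighbor as its apex. Otherwise $\sigma$ lies entirely in one fiber and the new vertex is to lie in the other. If $\sigma$ lies over $0$, then $F(\sigma,x)$ is the nerve of the poset of nonempty subsets of $I$ disjoint from $\sigma$. This poset has a largest element, because $\sigma$ does not contain $I$. If $\sigma$ lies over $1$ and has last vertex $A$, then $F(\sigma,x)$ is the nonempty simplex $\Delta^{T\sm A}$. This proves the claim.

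For any $W\to\Delta^1$ with fiber $W_0$ over $0$, the inclusion $Y^-\times_{\Delta^1}W\subset Y\times_{\Delta^1}W$ is a pushout of $\Lambda^T_I\times W_0\subset\Delta^T\times W_0$, so it is a $d$-equivalence by Corollary \ref{cor:closed}. Proposition \ref{prop:flat} shows that $Y^-\to\Delta^1$ respects $d$-horns. By 2-of-3 so does $Y\to\Delta^1$, and it is exponentiable by Lemma \ref{lem:exp}.
\end{proof}

\section{Nerves and Waldhausen constructions}\label{sec:applications}

We finish by evaluating the criterion of Theorem \ref{thm:conduche} on the two basic families of decomposition spaces.

\subsection{Functors of \texorpdfstring{$\infty$}{infinity}-categories}

We regard an $\infty$-category as a complete Segal space, and hence as a $2$-Segal space.

\begin{cor}\label{cor:categories}
Let $d\geq2$. A functor $f\colon\qC\to\qD$ is exponentiable in $\Seg_d$ if and only if it is exponentiable as a functor of $\infty$-categories and, for each $c\in\qC$, the functors $\qC_{c/}\to\qD_{fc/}$ and $\qC_{/c}\to\qD_{/fc}$ have weakly contractible fibers.
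\end{cor}
\begin{proof}
Let $y\colon c\to c'$ be an edge. If the new vertex is in the middle, $F(y,x)$ is the $\infty$-category of factorizations of $y$ that lift $x$. These are all weakly contractible if and only if $f$ is an exponentiable functor \cite[\S B.3]{HA}, \cite{AF}. If the new vertex is first or last, the Segal condition identifies $F(y,x)$ with a fiber of $\qC_{/c}\to\qD_{/fc}$ or of $\qC_{c'/}\to\qD_{fc'/}$, and every such fiber occurs.
\end{proof}

In the terminology of \cite{AF}, these are the functors that are both left final and right initial fibrations. They include the functors that are both cartesian and cocartesian fibrations. They do not include the cocartesian fibration $\{1\}\subset\Delta^1$.

\subsection{Verdier projections}

Let $\qC$ be a small stable $\infty$-category. An $n$-simplex of its Waldhausen construction $\Sdot\qC$ is a diagram $(c_{ab})_{0\leq a\leq b\leq n}$ with $c_{aa}=0$ in which all squares are bicartesian. Such a diagram is determined by its first row $c_{01}\to\cdots\to c_{0n}$, and also by its last column $c_{0n}\to\cdots\to c_{n-1,n}$, and either may be chosen freely. The simplicial space $\Sdot\qC$ is $2$-Segal \cite{DK,GKT}.

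An exact functor $f\colon\qC\to\qD$ is a \emph{Verdier projection} if it induces an equivalence $\qC/\ker f\simeq\qD$. In that case $f$ is essentially surjective. Moreover, let $\cW_c\subset\qC_{/c}$ be the full subcategory of maps $c'\to c$ that $f$ inverts. Then $\cW_c^{\mathrm{op}}$ is filtered and
\[ \colim_{c'\in\cW_c^{\mathrm{op}}}\Map_\qC(c',e)\simeq\Map_\qD(fc,fe) \tag{$*$} \]
for all $e\in\qC$, by the dual of \cite[I.3.3]{NS}.

\begin{thm}\label{thm:verdier}
An exact functor $f\colon\qC\to\qD$ of small stable $\infty$-categories is a Verdier projection if and only if $\Sdot f\colon\Sdot\qC\to\Sdot\qD$ is exponentiable in $\Seg_2$.
\end{thm}
\begin{proof}
An edge of $\Sdot\qC$ is an object $e$ of $\qC$. Using first rows, we see that the spaces of insertions into this edge at the middle and last positions are the nerves of the fibers of $\qC_{/e}\to\qD_{/fe}$ and of $\qC_{e/}\to\qD_{fe/}$. Using last columns, those at the first position are again the fibers of $\qC_{/e}\to\qD_{/fe}$. Passing to cofibers gives an equivalence $\qC_{e/}\simeq\qC_{/\Sigma e}$ compatible with $f$. So by Theorem \ref{thm:conduche}, $\Sdot f$ is exponentiable if and only if the fiber $\cF$ of $\qC_{/e}\to\qD_{/fe}$ over $\delta$ is weakly contractible for all $e$ and $\delta$.

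Suppose that $f$ is a Verdier projection. By essential surjectivity and $(*)$, there is an object $c\in\cF$, and $\cF_{/c}\simeq\cW_c$. For $c',c''\in\cF$, the space $\Map_\cF(c',c'')$ is the fiber over the identity of
\[ \Map_{\qC_{/e}}(c',c'')\longrightarrow\Map_{\qD_{/fe}}(\delta,\delta). \]
Since filtered colimits commute with fibers, $(*)$ shows that this map becomes an equivalence in the colimit over $c'\in\cW_c^{\mathrm{op}}$. Hence $\colim_{c'}\Map_\cF(c',c'')$ is contractible. This colimit is the classifying space of $\cF_{/c}\times_\cF\cF_{/c''}$, so Theorem A gives $|\cF|\simeq|\cF_{/c}|\simeq *$.

Conversely, suppose that each $\cF$ is weakly contractible. Factor $f$ as the Verdier projection $q\colon\qC\to\qC'=\qC/\ker f$ followed by an exact functor $g$. The kernel of $g$ is zero, so $g$ is conservative and the fiber $G$ of $\qC'_{/qe}\to\qD_{/fe}$ over $\delta$ is an $\infty$-groupoid. The fibers of $\cF\to G$ are weakly contractible by the previous paragraph applied to $q$, so $G\simeq|\cF|\simeq *$. Thus $\qC'_{/qe}\to\qD_{/fe}$ is an equivalence on maximal subgroupoids for every $e$. Taking $e=0$ shows the same for $g$ itself. The fibers of the projection from the maximal subgroupoid of $\qC'_{/qe}$ to that of $\qC'$ are the mapping spaces into $qe$, and likewise for $\qD$. So $g$ is fully faithful, and hence an equivalence.
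\end{proof}

The case $d=0$ of Proposition \ref{prop:flat} connects this result with $K$-theory.

\begin{prop}\label{prop:fiber}
If $p\colon Y\to X$ is flat and $x$ is a vertex of $X$, then $|Y\times_X\{x\}|\to|Y|\to|X|$ is a fiber sequence.
\end{prop}
\begin{proof}
The $0$-horns are the inclusions of faces of codimension one, and realization inverts $0$-equivalences by Lemma \ref{lem:invert}. By Proposition \ref{prop:flat}, the functor on $\Delta/X$ that sends $\Delta^M\to X$ to $|Y\times_X\Delta^M|$ inverts face inclusions. By 2-of-3 it inverts all maps, so it is a local system on $|X|$. Its colimit is $|Y|$, and its values are therefore the fibers of $|Y|\to|X|$.
\end{proof}

For a Verdier projection $f\colon\qC\to\qD$, Theorems \ref{thm:verdier} and \ref{thm:conduche} show that $\Sdot f$ is flat, and we obtain the fiber sequence $|\Sdot\ker f|\to|\Sdot\qC|\to|\Sdot\qD|$. This is the known localization theorem, which goes back to Waldhausen \cite{Waldhausen}; see \cite{HLS} for a direct proof in this form. Theorem \ref{thm:verdier} identifies a property of the map $\Sdot f$, before realization, that implies this fiber sequence and characterizes Verdier projections.

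\end{document}
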